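\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[a4paper,textwidth=160mm,textheight=235mm,centering]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}
\renewcommand{\proofname}{\textnormal{\textbf{Proof}}}

\title[A short proof of sharp boundary regularity]
{A short proof of sharp boundary regularity for the
fractional-logarithmic Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

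\begin{document}
\raggedbottom

\begin{abstract}
Chen, Chen and Hauer recently found the optimal modulus of continuity
of the boundary quotient $u/\Phi_s(\delta)$ in the Dirichlet problem for
the fractional-logarithmic Laplacian, with bounded data on a bounded
$C^{1,\alpha}$ open set. We give a short direct proof of their estimate
for all $n\geq1$, $0<s<1$ and $0<\alpha\leq1$. The rescaled equation is
tested against Green potentials of the ordinary fractional Laplacian in
the tangent half-space. This gives an inequality in which the unknown
modulus reappears with a small coefficient and can be absorbed.
The proof uses no compactness argument, Liouville theorem, De Giorgi
iteration or regularized distance, and it treats the regimes $\alpha<s$,
$\alpha=s$ and $\alpha>s$ together.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $n\geq1$, $0<s<1$ and $0<\alpha\leq1$, and let $\Omega\subset\R^n$ be
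a bounded $C^{1,\alpha}$ open set. For $n=1$ this means a finite union of
bounded intervals with disjoint closures. This paper concerns the behavior
near $\partial\Omega$ of solutions of
\begin{equation}\label{eq:problem}
 Lu=f\quad\text{in }\Omega,\qquad u=0\quad\text{in }\R^n\setminus\Omega,
\end{equation}
where $f\in L^\infty(\Omega)$ and
$L=(-\Delta)^{s+\ln}=\partial_\sigma(-\Delta)^\sigma|_{\sigma=s}$ is the
fractional-logarithmic Laplacian of~\cite{CCH1}, with symbol
$|\xi|^{2s}\ln|\xi|^2$. Writing $\Delta_h^2v(x)=v(x+h)+v(x-h)-2v(x)$, we have
\begin{equation}\label{eq:L}
 Lv(x)=-\frac12\int_{\R^n}\Delta_h^2v(x)K(h)\,dh,\qquad
 K(h)=c_{n,s}\frac{b_{n,s}-2\ln|h|}{|h|^{n+2s}},
\end{equation}
where $c_{n,s}|h|^{-n-2s}$ is the kernel of $\Ds$ and
$b_{n,s}=\partial_s\ln c_{n,s}$. The associated form is
\[
 \mathcal E(v,\varphi)=\frac12\iint
 (v(x)-v(y))(\varphi(x)-\varphi(y))K(x-y)\,dx\,dy .
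\]
The space $\mathcal H_0^{s+\ln}(\Omega)$ consists of those $v\in L^2(\R^n)$
that vanish a.e.\ outside $\Omega$ and satisfy
\[
 \iint_{|x-y|<1}\frac{|v(x)-v(y)|^2}{|x-y|^{n+2s}}\ln\frac1{|x-y|}\,dx\,dy<\infty .
\]
A \emph{variational solution} of~\eqref{eq:problem} is an element $u$ of
this space with $\mathcal E(u,\varphi)=\int_\Omega f\varphi$ for all
$\varphi\in\mathcal H_0^{s+\ln}(\Omega)$. We put
\[
 \delta=\operatorname{dist}(\cdot,\partial\Omega),\qquad
 \delta_0=\operatorname{dist}(\cdot,\R^n\setminus\Omega),\qquad
 \mathcal A=\|u\|_{L^2(\Omega)}+\|f\|_{L^\infty(\Omega)}.
\]

\subsection{Main results}

Fix $r_\chi\in(0,1/4)$ and $0\leq\chi\in C_c^\infty((-2r_\chi,2r_\chi))$
equal to one on $(-r_\chi,r_\chi)$. The boundary factor of Chen, Chen and
Hauer~\cite{CCH2} vanishes for $t\leq0$, and for $t>0$ it is
\[
 \Phi_s(t)=\chi(t)\int_0^1m_s(a)\,t^{s+a}\,da,\qquad
 m_s(a)=\frac{\Gamma(s+1)}{\Gamma(s+1+a)\sqrt{\sin\pi a}} .
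\]
Their modulus of continuity is, for $0<r\leq1$,
\[
 \omega_{n,s,\alpha}(r)=
 \begin{cases}
  r^s/\sqrt{\ln(e/r)}&\text{if $n=1$ or $\alpha>s$},\\
  r^\alpha&\text{if $n\geq2$ and $\alpha\leq s$},
 \end{cases}
\]
with $\omega_{n,s,\alpha}(0)=0$. Our purpose is to give a simpler proof of
their main theorem.

\begin{theorem}[{\cite[Theorem~1.1]{CCH2}}]\label{thm:main}
There are $\eps_0\in(0,r_\chi)$ and $C>0$, determined by
$n,s,\alpha,\Omega,\chi$, for which every variational solution $u$
of~\eqref{eq:problem} with $f\in L^\infty(\Omega)$ has the following properties.
\begin{enumerate}
\item[\textup{(i)}] \textbf{Boundary quotient.}
The function $q=u/\Phi_s(\delta)$ has a continuous extension to
$\overline\Omega\cap\{\delta\leq\eps_0\}$. For $x,y$ in this set with
$|x-y|\leq\eps_0$,
\[
 |q(x)|\leq C\mathcal A,\qquad
 |q(x)-q(y)|\leq C\mathcal A\,\omega_{n,s,\alpha}(|x-y|).
\]
\item[\textup{(ii)}] \textbf{Boundary expansion.}
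If $z\in\partial\Omega$ and $0<r<\eps_0$, then
\[
 \|u-q(z)\Phi_s(\delta_0)\|_{L^\infty(B_r(z))}
 \leq C\mathcal A\,\Phi_s(r)\,\omega_{n,s,\alpha}(r).
\]
\end{enumerate}
\end{theorem}

The global bounds of~\cite[Corollary~1.2]{CCH2} are obtained on the way.

\begin{corollary}\label{cor:decay}
Such solutions satisfy $\|u\|_{L^\infty}\leq C_0\mathcal A$ with
$C_0=C_0(n,s)$. If $R_0>e\operatorname{diam}\Omega$, then
$|u|\leq C\mathcal A\,\delta^s/\sqrt{\ln(R_0/\delta)}$ in $\Omega$, with
$C=C(n,s,\alpha,\Omega,\chi,R_0)$.
\end{corollary}

The examples which show that these estimates cannot be improved are
separate results, \cite[Theorems~1.4 and~1.5]{CCH2}, and we do not revisit them.

No statement of~\cite{CCH2} is used in our proof. Beyond textbook analysis
we quote two explicit formulas for the ordinary fractional Laplacian:
its action on the powers $t_+^p$, see~\eqref{eq:power}, and its Green
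function in a half-space, see~\eqref{eq:green}.

\subsection{Outline of the proof}

A barrier first shows that $q$ is bounded. Now let $x\in\Omega$,
$r=\delta(x)$ and $\ell=\ln(1/r)$. Choose coordinates in which a nearest
boundary point is the origin and $x=re_n$, so that the tangent half-space
is $H=\{y_n>0\}$. We have to show that
\[
 W(y)=\frac{u(ry)-q(x)\Phi_s(ry_n)}{\Phi_s(r)}
\]
is $O(\Phi_s(r)+r^\alpha)$ near $e_n$. At this scale $L$ becomes a multiple
of $A_\ell=\Ds+(2\ell)^{-1}L$. Let $\psi$ be the Green potential, for $\Ds$
in $H$, of a smooth function $\eta$ supported near $e_n$. The proof rests on
the identity
\begin{equation}\label{eq:identity}
 \int_{\R^n}W\eta=\int_H\psi\,A_\ell W-\int_{\R^n\setminus H}W\,A_\ell\psi
 -\int_HW\,(A_\ell\psi-\eta).
\end{equation}
In the first two terms on the right, the data contribute $\Phi_s(r)$, and
the thin region between the boundary and its tangent plane contributes
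$r^\alpha$. The last term involves the unknown modulus of $q$, but it
carries a factor $1/\ell$ and can be absorbed. An interior H\"older estimate
turns these bounds on averages into pointwise bounds.

Since we only want the oscillation of $W/y_n^s$, we may require
$\int\eta\,y_n^s=0$. Then $\psi$ gains one power of decay at infinity, and
the shell $|y|\approx R$ contributes $\Phi_s(r)R^{s-1}+r^\alpha R^{\alpha-1}$,
up to powers of $\ln R$. This is summable over dyadic $R$ for every
$\alpha<1$. Thus the value $\alpha=s$ needs no special treatment.

For comparison, the proof in~\cite{CCH2} consists of a De Giorgi iteration,
an interior blow-up and a boundary blow-up. The last of these needs a
regularized distance $D$, estimates for $L\Phi_s(D)$ in three regimes, a
further oscillation estimate when $\alpha=s$, Hardy's inequality, equations
modulo constants, and the half-space Liouville theorem of~\cite{AR}.
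Here the iteration is replaced by the comparison principle of
Lemma~\ref{lem:comparison}, the interior blow-up by a parametrix, and the
boundary blow-up together with its preparations by a barrier
and~\eqref{eq:identity}.

\subsection{Related results and sources of the ideas}

Theorem~\ref{thm:main}, the factor $\Phi_s$ and the operators $A_\ell$ are
due to~\cite{CCH2}. So is the observation that the density $m_s$ produces a
total derivative in $a$. In Proposition~\ref{prop:factor} we apply that
observation to the derivative of the factor, which avoids the pole and the
analytic continuation met there. The use of test functions with vanishing
integral to gain decay also appears in~\cite{CCH2}.

The splitting of the kernel in Lemma~\ref{lem:comparison} is the
$\delta$-decomposition of Feulefack, Jarohs and Weth~\cite[Section~3]{FJW}.
Our barrier is a variant of the one of Ros-Oton and
Serra~\cite[Section~2]{RS2}, with an explicit model surface in place of a
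regularized distance. The parametrix and the chains of balls are standard
tools. Approximating a curved boundary by a half-space whose Green function
is known is an old idea for second-order equations; compare~\cite{Widman}.

For $\Ds$, the H\"older continuity of $u/\delta^s$ goes back to~\cite{RS1}.
It was developed for smooth domains by Grubb~\cite{Grubb}, and for
$C^{1,\alpha}$ domains by a blow-up method in~\cite{RS2}. Kim, Kim, Lee and
Lee~\cite{KKLL} treated positive kernels of variable order on $C^{1,1}$
sets, dividing by a renewal function. After~\cite{CCH2},
Hajaiej~\cite[Theorem~5.3]{Hajaiej} obtained a H\"older quotient for $L$ in
terms of a renewal function, referring to~\cite{CCH2} for the sharp
estimates, and Sen~\cite{Sen} studied the quotient for the logarithmic
Laplacian. We know of no earlier proof of Theorem~\ref{thm:main} besides
the original one.

\medskip
Section~\ref{sec:local} contains four lemmas that do not use the regularity
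of $\partial\Omega$. Section~\ref{sec:factor} treats the boundary factor and
the barrier. Theorem~\ref{thm:main} is proved in Section~\ref{sec:quotient}.

\section{Comparison and local estimates}\label{sec:local}

We write $B_R=B_R(0)$, $\jp y=1+|y|$ and $H=\{y_n>0\}$, and we fix
\[
 \beta=\tfrac12\bigl(s+\min\{1,2s\}\bigr),\qquad\text{so that}\quad
 s<\beta<\min\{1,2s\}.
\]
Unless we say otherwise, constants $C$ depend only on
$n,s,\alpha,\Omega,\chi$, and $X\asymp Y$ means $C^{-1}Y\leq X\leq CY$.

For $\ell\geq1$, the operator $A_\ell=\Ds+(2\ell)^{-1}L$ has symbol
$|\xi|^{2s}(1+\ell^{-1}\ln|\xi|)$. Its kernel $J_\ell$ satisfies
\begin{equation}\label{eq:J}
 |J_\ell(h)|\leq C|h|^{-n-s}S_\ell(|h|),\qquad\text{where}\quad
 S_\ell(t)=|t|^{-s}\bigl(1+\ell^{-1}\bigl|\ln|t|\bigr|\bigr).
\end{equation}
In particular $A_\ell$ is bounded from $W^{2,1}(\R^n)$ to $L^1(\R^n)$.
If $v$ is locally integrable and $O(|x|^p)$ at infinity for some $p<2s$,
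then $\Ds v$, $Lv$ and $A_\ell v$ are defined as distributions by duality.
A comparison of symbols gives
\begin{equation}\label{eq:scaling}
 A_\ell[v(r\,\cdot)]=\frac{r^{2s}}{2\ell}(Lv)(r\,\cdot)
 \qquad\text{for }\ell=\ln(1/r)\geq1 .
\end{equation}
On an open set where $v$ is $C^2$, these distributions are given by
integrals as in~\eqref{eq:L}, and
$Lv=\partial_\sigma(-\Delta)^\sigma v|_{\sigma=s}$ there by differentiation
under the integral sign. It follows that $L$, like $(-\Delta)^\sigma$, acts
on bounded functions of $y_n$ as the corresponding one-dimensional operator,
which we also call $L$. A variational solution satisfies $Lu=f$ in
$\mathcal D'(\Omega)$.

\subsection{A comparison principle}

Near the origin $K$ is positive and not integrable. We can therefore fix
$r_*=r_*(n,s)$ such that
\[
 K_0=K\mathbf 1_{B_{r_*}}\geq0,\qquad
 K_1=K-K_0\in L^1\cap L^2,\qquad \lambda=\int K_1\geq1 .
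\]
Let $C_0=1+\|K_1\|_{L^2}$.

\begin{lemma}\label{lem:comparison}
Let $u$ be a variational solution, and let $Z\geq0$ be bounded on $\R^n$
and smooth near $\overline\Omega$. If $LZ+K_1*Z\geq C_0\mathcal A$ a.e.\ in
$\Omega\cap\{u>Z\}$, then $u\leq Z$ a.e. In particular,
$\|u\|_{L^\infty}\leq C_0\mathcal A$.
\end{lemma}

\begin{proof}
Take $0\leq\zeta\in C_c^\infty$ equal to one near $\overline\Omega$ and
supported where $Z$ is smooth. Then $\varphi=(u-Z)_+=(u-\zeta Z)_+$ lies in
$\mathcal H_0^{s+\ln}(\Omega)$. Since $\zeta Z\in C_c^\infty$, while
$(1-\zeta)Z$ is bounded and vanishes near $\overline\Omega$, the integral
$\mathcal E(Z,\varphi)$ converges absolutely and equals $\int\varphi\,LZ$.
Let $\mathcal E_0$ be the form with kernel $K_0$. For $v=u$ and $v=Z$ we have
$\mathcal E(v,\varphi)=\mathcal E_0(v,\varphi)+\int(\lambda v-K_1*v)\varphi$.
As $|f+K_1*u|\leq C_0\mathcal A$, we get
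\[
 \mathcal E_0(u-Z,\varphi)+\lambda\int\varphi^2
 =\int_\Omega(f+K_1*u-LZ-K_1*Z)\,\varphi\leq0 .
\]
The first term is nonnegative because $K_0\geq0$. Hence $\varphi=0$.
For the last assertion, compare $\pm u$ with the constant $Z=C_0\mathcal A$.
\end{proof}

\subsection{Decay of operator images}

The next lemma will be applied to Schwartz functions, with $D=\jp y$, and to
Green potentials, with $D=|y_n|$.

\begin{lemma}\label{lem:decay}
Let $D(y)=\jp y$ or $D(y)=|y_n|$. Suppose that $\psi$ is $C^2$ on $\{D>0\}$
and that there
\begin{equation}\label{eq:psi-bounds}
 |\nabla^k\psi(y)|\leq D(y)^{s-k}\jp y^{-n-1},\qquad k=0,1,2 .
\end{equation}
\begin{enumerate}
\item[\textup{(i)}] As $T\to\infty$, $T^{n+2s}\Ds\psi(Te_n)\to-c_{n,s}\int\psi$.
\item[\textup{(ii)}] If $\int\psi=0$, then on $\{D>0\}$
\[
 |\Ds\psi|+|L\psi+2(\ln D)\Ds\psi|\leq CD^{-s}\jp y^{-n-1}.
\]
\end{enumerate}
\end{lemma}

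\begin{proof}
Fix $y$, and put $t=D(y)$ and $R=\jp y$, so that $0<t\leq R$. Both
expressions in (ii) have the form $I=-\frac12\int\Delta_h^2\psi(y)j(h)\,dh$
with an even kernel $j$ such that
\[
 |j(h)|+|h||\nabla j(h)|\leq C|h|^{-n-2s}\bigl(1+\bigl|\ln(|h|/t)\bigr|\bigr).
\]
By~\eqref{eq:psi-bounds}, $R^{n+1}|\Delta_h^2\psi(y)|$ is at most
$Ct^{s-2}|h|^2$ for $|h|\leq t/2$, and at most $C|h|^s$ for
$t/2\leq|h|\leq R/2$. So the region $|h|\leq R/2$ contributes
$O(t^{-s}R^{-n-1})$ to $I$. The same bound holds for $\psi(y)\int j_R$,
where $j_R=j\mathbf 1_{\{|h|>R/2\}}$. What remains of $I$ is
$-\int\psi(x)j_R(y-x)\,dx$.

For $|h|>R/2$ we have $1+|\ln(|h|/t)|\leq C(|h|/t)^s$, and hence
$|j|+R|\nabla j|\leq Ct^{-s}R^{-n-s}$. This gives
\[
 |j_R(y-x)-j_R(y)|\leq Ct^{-s}R^{-n-s}\min\{1,\jp x/R\}.
\]
Indeed, if $\jp x<R/4$, the segment from $y$ to $y-x$ lies in $\{|h|>R/2\}$
and the mean value theorem applies; otherwise the bound for $|j|$ suffices.
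Moreover $|\psi(x)|\leq\jp x^{s-n-1}$, so that
$\int|\psi(x)|\min\{1,\jp x/R\}\,dx\leq CR^{s-1}$. Altogether
\[
 I=-j_R(y)\int\psi+O(t^{-s}R^{-n-1}).
\]
This proves (ii). It also proves (i), since at $y=Te_n$ the error is
$O(T^{-n-1-s})=o(T^{-n-2s})$.
\end{proof}

\subsection{An interior estimate}

\begin{lemma}\label{lem:interior}
Let $\ell\geq1$ and $W\in L^\infty(\R^n)$. Suppose that $A_\ell W=F$ in
$\mathcal D'(B_{1/2}(e_n))$ with $F$ bounded. Then $W$ has a continuous
representative in $B_{1/4}(e_n)$, and
\[
 [W]_{C^\beta(B_{1/4}(e_n))}\leq C\|F\|_{L^\infty(B_{1/2}(e_n))}
 +C\int_{\R^n}|W(y)|\,\frac{1+\ln\jp y}{\jp y^{n+1+s}}\,dy .
\]
\end{lemma}

\begin{proof}
Let $a$ be the symbol of $A_\ell$. For $|\xi|\geq1$ we have
$|\nabla^k(1/a)(\xi)|\leq C_k|\xi|^{-2s-k}$, uniformly in $\ell$. Take a
radial $\vartheta\in C_c^\infty(B_2)$ equal to one on $B_1$, and write
$1-\vartheta(\xi)=\sum_{j\geq1}(\vartheta(2^{-j}\xi)-\vartheta(2^{1-j}\xi))$.
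The multiplier $(1-\vartheta)/a$ then has the convolution kernel
\[
 \Pi(y)=\sum_{j\geq1}2^{j(n-2s)}g_j(2^jy),
\]
with radial $g_j$ that are bounded in the Schwartz class uniformly in $j$
and $\ell$. Put $\Pi_0=\vartheta(8\,\cdot)\Pi$ and $\Pi_1=\Pi-\Pi_0$. Then
$\Pi_1$ is bounded in the Schwartz class, while $\Pi_0\in L^1$ is supported
in $B_{1/4}$ and
\begin{equation}\label{eq:parametrix}
 \|\Pi_0(\cdot+h)-\Pi_0\|_{L^1}
 \leq C\sum_{j\geq1}2^{-2sj}\min\{1,2^j|h|\}\leq C|h|^\beta .
\end{equation}
Let $\kappa\in W^{1,1}$ be the sum of $A_\ell\Pi_1$ and the convolution
kernel of $\vartheta$. By construction,
$\varphi=A_\ell(\Pi_0*\varphi)+\kappa*\varphi$ for
$\varphi\in C_c^\infty(B_{1/4}(e_n))$. Integrating against $W$, we find
\[
 W=\Pi_0*F+\kappa*W\qquad\text{a.e.\ in }B_{1/4}(e_n).
\]
The first term is controlled by~\eqref{eq:parametrix}. Since
$\int\nabla\Pi_1=0$, Lemma~\ref{lem:decay}(ii) with $D=\jp y$ gives
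$|\nabla\kappa(y)|\leq C\jp y^{-n-1-s}(1+\ln\jp y)$, which controls the second.
\end{proof}

By Lemmas~\ref{lem:comparison} and~\ref{lem:interior}
and~\eqref{eq:scaling}, a variational solution has a representative that is
continuous in $\Omega$ and zero outside. We always use this one.

\subsection{Removable interfaces}

To justify~\eqref{eq:identity}, we need to know that the distributions in it
have no part concentrated on the boundary or on the tangent plane.

\begin{lemma}\label{lem:removable}
Let $\Sigma\subset\R^n$ be closed and $D=\operatorname{dist}(\cdot,\Sigma)$.
Assume that $|B_R\cap\{D\leq t\}|=O(t)$ as $t\downarrow0$, for each $R$.
Let $v$ and $v/D^s$ be bounded, and let $F\in L^1_{\rm loc}(\R^n)$. If
$A_\ell v=F$ in $\mathcal D'(\R^n\setminus\Sigma)$, then $A_\ell v=F$ in
$\mathcal D'(\R^n)$.
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(\R^n)$ and $0<t<1$. In this proof $C$ may depend
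on everything except $t$ and $h$. Let $\varphi_t$ be the product of
$\varphi$ with the mollification of $\mathbf 1_{\{D<2t\}}$ at scale $t$.
Then $\varphi-\varphi_t\in C_c^\infty(\R^n\setminus\Sigma)$, and
$\int F\varphi_t\to0$ as $t\downarrow0$. So it suffices to show that
$\int vA_\ell\varphi_t\to0$. We have
$\|\Delta_h^2\varphi_t\|_{L^1}\leq Ct\min\{1,|h|^2/t^2\}$, and
$D\leq3t+|h|$ on the support of $\Delta_h^2\varphi_t$. By~\eqref{eq:J},
\[
 \int|vA_\ell\varphi_t|
 \leq Ct\int(t+|h|)^s\min\{1,|h|^2/t^2\}\,|J_\ell(h)|\,dh
 \leq Ct^{1-s}\ln(e/t)\longrightarrow0.\qedhere
\]
\end{proof}

\section{The boundary factor and a barrier}\label{sec:factor}

We first show that $L$ maps the boundary factor to a function that is
bounded on the half-line. We then use a barrier to bound the quotient.

\subsection{The factor on the half-line}

Let $t_+^p=t^p$ for $t>0$ and $t_+^p=0$ otherwise. For $0<\sigma<1$,
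$-1<p<2\sigma$ and $t>0$,
\begin{equation}\label{eq:power}
 (-\Delta)^\sigma t_+^p=\Lambda(\sigma,p)\,t^{p-2\sigma},\qquad
 \Lambda(\sigma,p)=\frac{\Gamma(1+p)\Gamma(2\sigma-p)}{\pi}\sin\pi(\sigma-p).
\end{equation}
This is~\cite[Lemma~2.4]{FR} combined with Euler's reflection formula.

It is convenient to replace $\Phi_s$ by a monotone function. Set
\[
 P(t)=\Gamma(s+1)\int_0^1\frac{t_+^{s+a-1}}{\Gamma(s+a)}\,
 \frac{da}{\sqrt{\sin\pi a}},\qquad
 \Phi(t)=\int_{-\infty}^t\chi P .
\]
Then $\Phi=\Phi_s$ on $(-\infty,r_\chi)$. The function $\Phi$ is continuous
and nondecreasing on $\R$, smooth and positive on $(0,\infty)$, and constant
on $[1/2,\infty)$.

\begin{proposition}\label{prop:factor}
For $0<r\leq1$, $t>0$ and $1\leq k\leq3$,
\begin{equation}\label{eq:Phi}
 \Phi(r)\asymp\frac{r^s}{\sqrt{\ln(e/r)}},\qquad
 \Phi(rt)\leq Ct^s\ln(e+t)\,\Phi(r),\qquad
 |\Phi^{(k)}(t)|\leq C\frac{\Phi(t)}{t^k}.
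\end{equation}
Moreover, $L\Phi$ is bounded on $(0,\infty)$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Size.}
The first estimate follows from $m_s(a)\asymp(a(1-a))^{-1/2}$ and
$\int_0^1(a(1-a))^{-1/2}r^a\,da\asymp(\ln(e/r))^{-1/2}$. It implies
$\Phi(t)\leq Ct^s/\sqrt{\ln(e+1/t)}$ for all $t>0$. The second estimate
follows, because $\ln(e+1/r)\leq\ln(e+1/(rt))+\ln(1+t)$. The third is
obtained by differentiating under the integral sign when $t<r_\chi$, and is
clear when $t\geq r_\chi$.

\step{Step 2: The operator image.}
Fix $t>0$. The function $g(a)=\pi^{-1}\Gamma(s+1-a)\,t^{a-s-1}$ is smooth on
$[0,1]$. For $0<a<1$ and small $|\tau|$, formula~\eqref{eq:power} reads
\[
 (-\Delta)^{s+\tau}\frac{t_+^{s+a-1}}{\Gamma(s+a)}=g(a-2\tau)\sin\pi(a-\tau).
\]
Differentiation at $\tau=0$ gives
\[
 L\frac{t_+^{s+a-1}}{\Gamma(s+a)}=-2g'(a)\sin\pi a-\pi g(a)\cos\pi a
 =-2\sqrt{\sin\pi a}\;\frac{d}{da}\Bigl(g(a)\sqrt{\sin\pi a}\Bigr).
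\]
These powers are dominated by $t_+^{s-1}+t_+^s$ and are uniformly $C^2$ near
the point of evaluation. So Fubini's theorem applies, and
\[
 LP(t)=-2\Gamma(s+1)\Bigl[g(a)\sqrt{\sin\pi a}\Bigr]_{a=0}^{a=1}=0 .
\]
Since $L$ commutes with distributional derivatives, we get
$(L\Phi)'=L(\chi P)=-L((1-\chi)P)$ on $(0,\infty)$. The function $(1-\chi)P$
vanishes on $(-\infty,r_\chi)$ and is $O(t^s)$ at infinity. Hence $(L\Phi)'$,
and with it $L\Phi$, is bounded on $(0,r_\chi/2)$. On $[r_\chi/2,\infty)$ the
bound follows from~\eqref{eq:L}, because $\Phi$ is bounded and $\Phi''$ is
bounded away from the origin.
\end{proof}

\subsection{The signed distance}

Let $d=\delta$ in $\Omega$ and $d=-\delta$ elsewhere, and let $\nu$ be the
inward unit normal. We call orthonormal coordinates \emph{adapted to}
$z\in\partial\Omega$ if $z=0$ and $\nu(z)=e_n$. If $z$ is a nearest boundary
point to $x\in\Omega$, then $x=\delta(x)e_n$ in such coordinates.

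\begin{lemma}\label{lem:distance}
There are $C_\Omega\geq1$ and $r_1\in(0,1]$ such that, in coordinates adapted
to any boundary point,
\begin{gather}
 |\nabla d(y)-e_n|\leq C_\Omega|y|^\alpha\ \text{ a.e.},\qquad
 |d(y)-y_n|\leq C_\Omega|y|^{1+\alpha}\ \text{ for all }y\in\R^n,
 \label{eq:flat}\\
 d(y+te_n)\geq d(y)+t/2\qquad\text{if }t\geq0\text{ and }y,\,y+te_n\in B_{r_1},
 \label{eq:vertical}\\
 |B_R\cap\{|d|\leq t\}|\leq CR^{n-1}t\qquad\text{for all }R,t>0.
 \label{eq:layer}
\end{gather}
\end{lemma}

\begin{proof}
The function $d$ is $1$-Lipschitz. Suppose that it is differentiable at
$y\notin\partial\Omega$, and let $w$ be a nearest boundary point to $y$. Then
$y=w+d(y)\nu(w)$, $\nabla d(y)=\nu(w)$ and $|w|\leq2|y|$. Since $\nu$ is
$\alpha$-H\"older on $\partial\Omega$, the first bound in~\eqref{eq:flat}
follows. Integrating it gives the second bound and~\eqref{eq:vertical}.

For $R\leq r_1$, \eqref{eq:layer} follows from~\eqref{eq:vertical} and
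Fubini's theorem. Let $R>r_1$. If $t\leq r_1/2$, cover $\{|d|\leq r_1/2\}$ by
a fixed finite family of balls of radius $r_1$ centered on $\partial\Omega$
and use the previous case. If $t>r_1/2$, then $\{|d|\leq t\}$ lies in a slab
of width $Ct$.
\end{proof}

\subsection{Boundedness of the quotient}

\begin{proposition}\label{prop:barrier}
Every variational solution satisfies $|u|\leq C\mathcal A\,\Phi(d)$ in $\R^n$.
\end{proposition}

\begin{proof}
\textbf{Step 1: A strict supersolution on the half-line.}
Let $\gamma=s\alpha/4$ and $\Theta(t)=\Phi(t)-\zeta(t)t_+^{s+\gamma}$. Here
$0\leq\zeta\leq1$ is a smooth cutoff, equal to one near zero, whose support
is so small that $\Phi/2\leq\Theta\leq\Phi$. By~\eqref{eq:Phi},
$|\Theta^{(k)}(t)|\leq Ct^{s-k}$ for $t>0$ and $k\leq3$. In particular
$\Theta$ is $s$-H\"older on $\R$. Differentiating~\eqref{eq:power} in
$\sigma$, we find
\[
 Lt_+^{s+\gamma}=t^{\gamma-s}\bigl(2\Lambda(s,s+\gamma)\ln(1/t)+O(1)\bigr),
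 \qquad\Lambda(s,s+\gamma)<0 .
\]
Both $L\Phi$ and $L((1-\zeta)t_+^{s+\gamma})$ stay bounded as $t\downarrow0$.
Hence $L\Theta(t)\geq t^{\gamma-s}$ for small $t>0$.

\step{Step 2: Bending the supersolution.}
Use coordinates adapted to $z\in\partial\Omega$. For $\eps>0$ put
\[
 |y|_\eps=(|y|^2+\eps^2)^{1/2},\qquad
 \rho(y)=y_n+(C_\Omega+1)|y|_\eps^{1+\alpha},\qquad Z=\Theta\circ\rho .
\]
By~\eqref{eq:flat}, $\rho\geq|y|_\eps^{1+\alpha}>0$ on $\overline\Omega$. So
$Z$ is smooth near $\overline\Omega$.

Let $x\in\Omega$ with $|x|_\eps$ small, and let $t=\rho(x)$. Then
$|x|_\eps^2\leq t\leq2|x|_\eps$. The function $g(h)=\rho(x+h)-t-h_n$ vanishes
at $h=0$ and satisfies $|\nabla g|\leq C(t^{1/2}+|h|)^\alpha$ and
$|\nabla^2g|\leq C|x+h|_\eps^{\alpha-1}$. Therefore
\[
 |g|+t|\nabla g|+t^2|\nabla^2g|\leq Ct^{1+\alpha/2}\quad(|h|\leq t/4),\qquad
 |g|\leq C|h|^{1+\alpha/2}\quad(t/4\leq|h|\leq1).
\]
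Write $Z(x+h)=\Theta(t+h_n)+E(h)$, so that $E(0)=0$. For $|h|\leq t/4$, the
chain rule gives $|\nabla^2E|\leq Ct^{s-2+\alpha/2}\leq Ct^{s-2+2\gamma}$.
For $|h|\geq t/4$ we have $|E(h)|\leq C|h|^{s+2\gamma}$, because $\Theta$ is
bounded and $s$-H\"older. Since $2\gamma<s$, inserting these bounds
in~\eqref{eq:L} yields
\[
 LZ(x)=L\Theta(t)+LE(0)\geq t^{\gamma-s}-Ct^{2\gamma-s}\ln(1/t).
\]
The right side tends to infinity as $t\downarrow0$, and $|K_1*Z|\leq C$.
So there is $r_2\in(0,1)$, independent of $z$ and $\eps$, such that
$LZ+K_1*Z\geq1$ in $\Omega\cap\{|x|_\eps\leq r_2\}$.

\step{Step 3: Comparison.}
In the rest of $\Omega$ we have $Z\geq\Phi(r_2^2)/2$ and
$|u|\leq C_0\mathcal A$. For $C$ large, Lemma~\ref{lem:comparison} therefore
applies to $\pm u$ and $C\mathcal AZ$. Letting $\eps\downarrow0$, we obtain
\[
 |u(y)|\leq C\mathcal A\,\Phi\bigl(y_n+(C_\Omega+1)|y|^{1+\alpha}\bigr),
 \qquad y\in\Omega .
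\]
Given $x\in\Omega$, take for $z$ a nearest boundary point. Then
$x=\delta(x)e_n$, and~\eqref{eq:Phi} gives
$|u(x)|\leq C\mathcal A\,\Phi(C\delta(x))\leq C\mathcal A\,\Phi(\delta(x))$.
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Corollary~\ref{cor:decay}}}]
Combine Lemma~\ref{lem:comparison}, Proposition~\ref{prop:barrier}
and~\eqref{eq:Phi}.
\end{proof}

\section{The boundary quotient}\label{sec:quotient}

We construct the test functions, estimate the terms of~\eqref{eq:identity}
at a single scale, and conclude by absorption.

\subsection{Half-space test functions}

For distinct $x,y\in H$, the Green function of $\Ds$ in $H$ is
\begin{equation}\label{eq:green}
 G(x,y)=x_n^sy_n^sM(x,y),\qquad
 M(x,y)=\frac{\Gamma(n/2)}{\pi^{n/2}\Gamma(s)^2}
 \int_0^1\frac{a^{s-1}\,da}{(|x-y|^2+4ax_ny_n)^{n/2}} .
\end{equation}
Precisely, let $n\geq1$, $0<s<1$ and $\eta\in C_c^\infty(H)$, and define the
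\emph{Green potential} of $\eta$ by $\psi(y)=\int G(x,y)\eta(x)\,dx$ in $H$
and $\psi=0$ elsewhere. Then $\Ds\psi=\eta$ in $H$. This
is~\cite[Theorem~1.2]{ADFJS}, after the substitution $v=4ax_ny_n/|x-y|^2$ in
the integral that defines $G$ there.

\begin{lemma}\label{lem:test}
Let $\eta\in C_c^\infty(B_{1/2}(e_n))$ satisfy $\|\eta\|_{C^2}\leq1$ and
$\int\eta\,x_n^s\,dx=0$. Its Green potential $\psi$ is continuous, and
$|\psi(y)|\leq C(y_n)_+^s\jp y^{-n-1}$. For each $\ell\geq1$ the distribution
$A_\ell\psi$ belongs to $L^1(\R^n)$, and
\begin{equation}\label{eq:test}
 |A_\ell\psi-\eta|\leq C\jp y^{-n-1}
 \begin{cases}
  \ell^{-1}y_n^{-s}&\text{if }y_n>0,\\
  S_\ell(y_n)&\text{if }y_n<0.
 \end{cases}
\end{equation}
\end{lemma}

\begin{proof}
We claim that $\psi/C$ satisfies~\eqref{eq:psi-bounds} with $D=|y_n|$.
First let $y\in H\setminus B_{3/4}(e_n)$. For $x\in B_{1/2}(e_n)$ and
$0\leq a\leq1$, the quadratic form $|x-y|^2+4ax_ny_n$ is comparable to
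$\jp y^2$. Hence $|\nabla_x\nabla_y^kM(x,y)|\leq C\jp y^{-n-1-k}$ for
$k\leq2$. The condition on $\eta$ lets us write
\[
 \psi(y)=y_n^s\int\bigl(M(x,y)-M(e_n,y)\bigr)\,x_n^s\eta(x)\,dx,
\]
and the claim follows for such $y$. Next let $y=(y',y_n)\in B_{7/8}(e_n)$.
The substitution $x=(y',0)+y_nX$ gives
\[
 \psi(y)=y_n^{2s}\int_HG(X,e_n)\,\eta\bigl((y',0)+y_nX\bigr)\,dX .
\]
Only a fixed bounded set of $X$ contributes, and by~\eqref{eq:green},
$G(X,e_n)\leq CX_n^{s/2}|X-e_n|^{s-n}$ is integrable on it. Differentiation
under the integral sign bounds $\psi$ in $C^2(B_{7/8}(e_n))$. This proves the
claim.

Since $\Ds\psi(Te_n)=0$ for large $T$, Lemma~\ref{lem:decay}(i) shows that
$\int\psi=0$. By Lemma~\ref{lem:decay}(ii), for $y_n\neq0$ we then have
$|\Ds\psi|\leq C|y_n|^{-s}\jp y^{-n-1}$ and
\[
 A_\ell\psi=\bigl(1-\ell^{-1}\ln|y_n|\bigr)\Ds\psi
 +O\bigl(\ell^{-1}|y_n|^{-s}\jp y^{-n-1}\bigr).
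\]
This gives~\eqref{eq:test}, because $\Ds\psi=\eta$ in $H$ and $\ln y_n$ is
bounded on the support of $\eta$. The right side of~\eqref{eq:test} is
integrable, so $A_\ell\psi\in L^1(\R^n)$ by Lemma~\ref{lem:removable}.
\end{proof}

\subsection{The estimate at one scale}

We may assume that $\mathcal A\leq1$. We replace $\alpha$ by
$\min\{\alpha,\beta\}$ if $n\geq2$, and by $\beta$ if $n=1$. This preserves
the hypothesis on $\Omega$ and does not change $\omega_{n,s,\alpha}$. From now
on, then, $\alpha\leq\beta$, and the increasing function
\[
 \omega(r)=\Phi(r)+r^\alpha
\]
is comparable to $\omega_{n,s,\alpha}$ on $(0,1]$. By~\eqref{eq:Phi},
\begin{equation}\label{eq:omega}
 \omega(Tr)\leq CT^\beta\omega(r),\qquad
 \omega(r/T)\leq CT^{-\min\{s,\alpha\}}\omega(r)
 \qquad(0<r\leq1\leq T).
\end{equation}

Let $q=u/\Phi(\delta)$ in $\Omega$. This function is continuous, and
$|q|\leq C$ by Proposition~\ref{prop:barrier}. We call a pair $(N,\eps)$,
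with $N\geq1$ and $\eps\geq0$, \emph{admissible} if
\begin{equation}\label{eq:admissible}
 |q(\tilde x)-q(x)|\leq N\bigl(\omega(\delta(x))+\eps\bigr)
 \qquad\text{whenever }x\in\Omega,\ |\tilde x-x|\leq\delta(x)/8 .
\end{equation}
The parameter $\eps$ serves only to make the best $N$ finite at the outset.
No constant below depends on $N$ or $\eps$.

\begin{lemma}\label{lem:chain}
Let $(N,\eps)$ be admissible, $z\in\partial\Omega$ and $R>0$. For
$x,y\in\Omega\cap B_R(z)$,
\[
 |q(x)-q(y)|\leq CN\Bigl(\omega(R)+\eps\ln\frac{eR^2}{\delta(x)\delta(y)}\Bigr).
\]
\end{lemma}

\begin{proof}
Since $q$ is bounded, we may assume that $33R\leq r_1$. In coordinates
adapted to $z$, \eqref{eq:vertical} gives
$\frac12(\delta(x)+t)\leq d(x+te_n)\leq\delta(x)+t$ for $0\leq t\leq32R$.
Move from $x$ to $x+32Re_n$ in steps that multiply $\delta(x)+t$ by $17/16$,
the last step being possibly shorter. There are at most $C\ln(eR/\delta(x))$
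steps, and~\eqref{eq:admissible} applies to each. By~\eqref{eq:omega}, the
values of $\omega$ that occur have sum at most $C\omega(R)$. Do the same for
$y$. The two endpoints are at most $2R$ apart and at least $16R$ from
$\partial\Omega$, so~\eqref{eq:admissible} applies to them too.
\end{proof}

\begin{proposition}\label{prop:scale}
Let $(N,\eps)$ be admissible, and let $x\in\Omega$ with
$r=\delta(x)\leq1/e$. Put $\ell=\ln(1/r)$ and $w=\omega(r)+\eps$. If
$|\tilde x-x|\leq r/8$ and $0<\theta<1/8$, then
\begin{align}
 |q(\tilde x)-q(x)|&\leq CNw\,\bigl(|\tilde x-x|/r\bigr)^\beta,
 \label{eq:holder}\\
 |q(\tilde x)-q(x)|&\leq C\bigl(\theta^\beta N+\theta^{-n-2}(1+N/\ell)\bigr)w .
 \label{eq:improved}
\end{align}
\end{proposition}

\begin{proof}
Use coordinates adapted to a nearest boundary point, so that $x=re_n$. Set
\[
 \phi(t)=\frac{\Phi(rt)}{\Phi(r)},\qquad d_r(y)=\frac{d(ry)}r,\qquad
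 U(y)=\frac{u(ry)}{\Phi(r)},\qquad V(y)=q(x)\phi(y_n).
\]
Then $|U|\leq C\phi(d_r)$. The function $W=U-V$ is bounded, and $W(e_n)=0$.
We split it as $W=W_1+W_2$, where
\[
 W_1=U-q(x)\phi(d_r),\qquad W_2=q(x)\bigl(\phi(d_r)-\phi(y_n)\bigr).
\]
We shall estimate integrals over $B_R$ for all $R\geq2$, and we write
$X\lessapprox Y$ for $X\leq C(1+\ln R)^CY$. Put
$\tau=C_\Omega r^\alpha R^{1+\alpha}$. By~\eqref{eq:flat},
\begin{equation}\label{eq:tau}
 |d_r-y_n|\leq\tau\ \text{ in }B_R,\qquad\text{and}\qquad
 R^{n-1}\tau\leq CwR^{n+\beta}.
\end{equation}
By~\eqref{eq:Phi}, $\phi(t)+t\phi'(t)\lessapprox t^s$ for $0<t\leq R+3\tau$.

\step{Step 1: The size of $W$.}
We have $W_1=0$ where $d_r\leq0$. At the other points of $B_R$ we have
$0<d_r\leq R$, and Lemma~\ref{lem:chain} and~\eqref{eq:omega} give
\[
 |W_1(y)|=|q(ry)-q(x)|\,\phi(d_r)
 \lessapprox N\Bigl(\omega(rR)+\eps\ln\frac{eR^2}{d_r}\Bigr)d_r^s
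 \lessapprox NwR^{s+\beta}.
\]
Next, $|W_2|\lessapprox\tau(|y_n|+\tau)^{s-1}$ in $B_R$. Indeed, $W_2=0$ for
$y_n<-2\tau$, we have $|W_2|\leq C\phi(3\tau)$ for $|y_n|\leq2\tau$, and the
mean value theorem applies for $y_n>2\tau$. Since $R/\tau\leq1/r$,
\[
 \int_0^Rt^{-s}(t+\tau)^{s-1}\,dt\leq C\ln(2+R/\tau)\leq C\ell .
\]
Integrating the bounds for $W_1$ and $W_2$ and using~\eqref{eq:tau}, we obtain
\begin{equation}\label{eq:size}
 \int_{B_R}|W|\lessapprox NwR^{n+s+\beta},\qquad
 \frac1\ell\int_{B_R\cap H}y_n^{-s}|W|
 \lessapprox\Bigl(1+\frac N\ell\Bigr)wR^{n+\beta}.
\end{equation}

\step{Step 2: The equation for $W$ in the whole space.}
By~\eqref{eq:Phi}, $r^{2s}/(\ell\Phi(r))\asymp\Phi(r)$. Hence~\eqref{eq:scaling}
and the boundedness of $f$ and $L\Phi$ give
\begin{equation}\label{eq:inside}
 |A_\ell U|\leq C\Phi(r)\ \text{ in }\{d_r>0\},\qquad
 |A_\ell V|\leq C\Phi(r)\ \text{ in }\{y_n>0\}.
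\end{equation}
Let $(v,D)$ be either $(U,d_r)$ or $(V,y_n)$. Observe that
$S_\ell(tT)\leq T^{-s}(1+|\ln T|)S_\ell(t)$ for $T>0$. If $D(y)<0$, then
$v(y+h)=0$ for $|h|\leq|D(y)|$, and
$|v(y+h)|\leq C\phi(|h|)\leq C|h|^s\ln(e+|h|)$ for all $h$.
So~\eqref{eq:J} yields
\begin{equation}\label{eq:outside}
 |A_\ell v|\leq C\int_{|D|}^\infty\ln(e+t)S_\ell(t)\,\frac{dt}t
 \leq C\ln(e+|D|)\,S_\ell(D)\qquad\text{in }\{D<0\}.
\end{equation}
The estimate~\eqref{eq:layer} is invariant under dilation, so it holds for
both choices of $D$. Summing it over the layers
$2^{-j-1}t<|D|\leq2^{-j}t$, $j\geq0$, we get
\begin{equation}\label{eq:layer-integral}
 \int_{B_R\cap\{|D|\leq t\}}S_\ell(D)\,dy\leq CR^{n-1}t\,S_\ell(t),\qquad t>0 .
\end{equation}
Thus Lemma~\ref{lem:removable} applies to $U$ and to $V$. It shows that
$F=A_\ell W$ is a locally integrable function on $\R^n$. Taking $t=R$
in~\eqref{eq:layer-integral} also gives $\int_{B_R}|F|\leq CR^n$.

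The ball $B_1(e_n)$ lies in $H\cap\{d_r>0\}$, so $|F|\leq Cw$ there. We apply
Lemma~\ref{lem:interior} and bound its integral term by summing the first
estimate in~\eqref{eq:size} over $R=2,4,8,\dots$. The sum converges because
$\beta<1$, and we obtain
\begin{equation}\label{eq:W-holder}
 [W]_{C^\beta(B_{1/4}(e_n))}\leq CNw .
\end{equation}

\step{Step 3: The region between the boundary and the tangent plane.}
At points of $B_R$ where $d_r$ and $y_n$ have opposite signs, both have
absolute value at most $\tau$. Also $|\ln\tau|\leq C(\ell+\ln R)$, so that
$S_\ell(\tau)\lessapprox\tau^{-s}$. By~\eqref{eq:layer-integral},
\[
 \int_{B_R\cap\{d_r<0<y_n\}}y_n^s\,S_\ell(d_r)
 +\int_{B_R\cap\{y_n<0<d_r\}}d_r^s\,S_\ell(y_n)
 \leq CR^{n-1}\tau^{1+s}S_\ell(\tau)\lessapprox R^{n-1}\tau .
\]
In $B_R\setminus H$ we have $|W|=|U|\lessapprox(d_r)_+^s$. Together
with~\eqref{eq:inside}, \eqref{eq:outside} and~\eqref{eq:tau}, this gives
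\begin{equation}\label{eq:gap}
 \int_{B_R\cap H}y_n^s|F|+\int_{B_R\setminus H}S_\ell(y_n)|W|
 \lessapprox\Phi(r)R^{n+s}+R^{n-1}\tau\leq CwR^{n+\beta}.
\end{equation}

\step{Step 4: Testing the equation.}
Let $\eta$ and $\psi$ be as in Lemma~\ref{lem:test}, and let $\varrho_t$ be a
standard mollifier supported in $B_t$. For $t\leq1$, the smooth function
$\varrho_t*\psi$ belongs to $W^{2,1}$. It is bounded by $C\jp y^{s-n-1}$,
which is integrable against $|F|$. Cutting it off at infinity, we may
therefore use it as a test function in $A_\ell W=F$. This gives
$\int W(\varrho_t*A_\ell\psi)=\int F(\varrho_t*\psi)$. Since
$A_\ell\psi\in L^1$, letting $t\downarrow0$ yields $\int WA_\ell\psi=\int F\psi$,
which is~\eqref{eq:identity}. By Lemma~\ref{lem:test},
\[
 \Bigl|\int W\eta\Bigr|\leq
 C\int_H\frac{y_n^s|F|+\ell^{-1}y_n^{-s}|W|}{\jp y^{n+1}}\,dy
 +C\int_{\R^n\setminus H}\frac{S_\ell(y_n)|W|}{\jp y^{n+1}}\,dy .
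\]
We decompose $\R^n$ into $B_2$ and dyadic shells, and use~\eqref{eq:size}
and~\eqref{eq:gap} with $R=2^j$. The result is
\begin{equation}\label{eq:average}
 \Bigl|\int W\eta\Bigr|
 \leq C\Bigl(1+\frac N\ell\Bigr)w\sum_{j\geq1}j^C2^{-j(1-\beta)}
 \leq C\Bigl(1+\frac N\ell\Bigr)w .
\end{equation}

\step{Step 5: Return to the quotient.}
Let $\tilde y=\tilde x/r$. On $\overline{B_{1/8}(e_n)}$, both $d_r$ and $y_n$
take values in $[7/8,9/8]$, and on this interval $\phi\geq1/C$ and
$\phi'\leq C$. The function $d_r-y_n$ vanishes at $e_n$, and
by~\eqref{eq:flat} its gradient is $O(r^\alpha)$ in that ball. Therefore
\begin{equation}\label{eq:return}
 |q(\tilde x)-q(x)|=\frac{|W(\tilde y)-W_2(\tilde y)|}{\phi(d_r(\tilde y))}
 \leq C|W(\tilde y)|+Cw\,|\tilde y-e_n| .
\end{equation}
Since $W(e_n)=0$, the estimates~\eqref{eq:W-holder} and~\eqref{eq:return}
prove~\eqref{eq:holder}.

For the same reason, $W/y_n^s$ vanishes at $e_n$ and also
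satisfies~\eqref{eq:W-holder}. The function
\[
 \eta(y)=y_n^{-s}\bigl(\varrho_\theta(y-\tilde y)-\varrho_\theta(y-e_n)\bigr)
\]
is supported in $B_{1/4}(e_n)$, and it satisfies $\int\eta\,y_n^s=0$ and
$\|\eta\|_{C^2}\leq C\theta^{-n-2}$. So~\eqref{eq:average} gives
\[
 \frac{|W(\tilde y)|}{\tilde y_n^s}
 \leq C\theta^\beta Nw+\Bigl|\int W\eta\Bigr|
 \leq C\theta^\beta Nw+C\theta^{-n-2}\Bigl(1+\frac N\ell\Bigr)w .
\]
With~\eqref{eq:return}, this proves~\eqref{eq:improved}.
\end{proof}

\subsection{Absorption and the boundary expansion}

\begin{proof}[\textnormal{\textbf{Proof of Theorem~\ref{thm:main}}}]
\textbf{Step 1: Absorption.}
For $\eps>0$, let $N_\eps\geq1$ be the least $N$ for which $(N,\eps)$ is
admissible. It is finite because $q$ is bounded. With $C$ as
in~\eqref{eq:improved}, fix first $\theta$ and then $r_0\leq1/e$ so that
\[
 C\theta^\beta\leq\frac14,\qquad\frac{C\theta^{-n-2}}{\ln(1/r_0)}\leq\frac14 .
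\]
For $\delta(x)\leq r_0$, the estimate~\eqref{eq:improved} shows
that~\eqref{eq:admissible} holds with $N=N_\eps/2+C_1$, where $C_1\geq1$ does
not depend on $\eps$. After enlarging $C_1$, the same is true for
$\delta(x)>r_0$, since $|q|\leq C$ and $\omega(\delta(x))\geq\omega(r_0)$.
Hence $N_\eps\leq N_\eps/2+C_1$, that is, $N_\eps\leq2C_1$. Letting
$\eps\downarrow0$, we conclude that $(2C_1,0)$ is admissible.

\step{Step 2: The modulus of continuity.}
Let $\eps_0=\min\{r_0,r_\chi/2\}$. In $\Omega\cap\{\delta\leq\eps_0\}$ we have
$q=u/\Phi_s(\delta)$. Take $x,y$ in this set with $0<h=|x-y|\leq\eps_0$.
If $h\leq\delta(x)/8$, then~\eqref{eq:holder} and~\eqref{eq:omega} give
\[
 |q(x)-q(y)|\leq C\omega(\delta(x))\bigl(h/\delta(x)\bigr)^\beta\leq C\omega(h).
\]
Otherwise $x,y\in B_{9h}(z)$, where $z$ is a nearest boundary point to $x$,
and Lemma~\ref{lem:chain} gives the same bound. Thus $q$ is uniformly
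continuous, and it extends to $\overline\Omega\cap\{\delta\leq\eps_0\}$ with
the same estimates. Since $\omega\asymp\omega_{n,s,\alpha}$, this proves (i).

\step{Step 3: The expansion.}
Let $z\in\partial\Omega$ and $0<r<\eps_0$. The function
$u-q(z)\Phi_s(\delta_0)$ vanishes outside $\Omega$. In $\Omega\cap B_r(z)$ it
equals $(q-q(z))\Phi_s(\delta)$, and there $\Phi_s(\delta)\leq\Phi_s(r)$.
So (ii) follows from (i).
\end{proof}

\medskip
\noindent\textbf{Declaration on the use of AI.}
The proof and the text of this paper were produced by an AI model (Claude).

\begin{thebibliography}{99}

\bibitem{ADFJS}
N.~Abatangelo, S.~Dipierro, M.~M.~Fall, S.~Jarohs and A.~Salda\~na,
\emph{Positive powers of the Laplacian in the half-space under Dirichlet
boundary conditions}, Discrete Contin. Dyn. Syst. \textbf{39} (2019),
1205--1235; arXiv:1806.05128.

\bibitem{AR}
N.~Abatangelo and X.~Ros-Oton,
\emph{Obstacle problems for integro-differential operators: higher regularity
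of free boundaries}, Adv. Math. \textbf{360} (2020), 106931.

\bibitem{CCH1}
H.~Chen, R.~Chen and D.~Hauer,
\emph{The fractional-logarithmic Laplacian: fundamental properties and
eigenvalues}, arXiv:2602.06581.

\bibitem{CCH2}
H.~Chen, R.~Chen and D.~Hauer,
\emph{Sharp boundary regularity for the fractional-logarithmic Laplacian},
arXiv:2611.40850.

\bibitem{FR}
M.~M.~Fall and X.~Ros-Oton,
\emph{Global Schauder theory for minimizers of the $H^s(\Omega)$ energy},
J. Funct. Anal. \textbf{283} (2022), 109523; arXiv:2106.07593.

\bibitem{FJW}
P.~A.~Feulefack, S.~Jarohs and T.~Weth,
\emph{Small order asymptotics of the Dirichlet eigenvalue problem for the
fractional Laplacian}, J. Fourier Anal. Appl. \textbf{28} (2022), Paper No.~18;
arXiv:2010.10448.

\bibitem{Grubb}
G.~Grubb,
\emph{Local and nonlocal boundary conditions for $\mu$-transmission and
fractional elliptic pseudodifferential operators},
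Anal. PDE \textbf{7} (2014), 1649--1682.

\bibitem{Hajaiej}
H.~Hajaiej,
\emph{Universal sign change of finite-energy solutions for the fractional
logarithmic Laplacian}, arXiv:2612.43118.

\bibitem{KKLL}
M.~Kim, P.~Kim, J.~Lee and K.-A.~Lee,
\emph{Boundary regularity for nonlocal operators with kernels of variable
orders}, J. Funct. Anal. \textbf{277} (2019), 279--332.

\bibitem{RS1}
X.~Ros-Oton and J.~Serra,
\emph{The Dirichlet problem for the fractional Laplacian: regularity up to the
boundary}, J. Math. Pures Appl. \textbf{101} (2014), 275--302.

\bibitem{RS2}
X.~Ros-Oton and J.~Serra,
\emph{Boundary regularity estimates for nonlocal elliptic equations in $C^1$
and $C^{1,\alpha}$ domains}, Ann. Mat. Pura Appl. \textbf{196} (2017),
1637--1668.

\bibitem{Sen}
A.~Sen,
\emph{Fine boundary regularity and Pohozaev identity for the logarithmic
Laplacian}, arXiv:2612.12497.

\bibitem{Widman}
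K.-O.~Widman,
\emph{Inequalities for the Green function and boundary continuity of the
gradient of solutions of elliptic differential equations},
Math. Scand. \textbf{21} (1967), 17--37.

\end{thebibliography}

\end{document}
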